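\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\obs}{\mathrm{obs}}
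\newcommand{\rep}{\mathrm{rep}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\work}{\mathrm{work}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Multilevel covariance estimation: optimal work and lower bounds]
{Multilevel covariance estimation for Gaussian random fields:
Optimal work, sample complexity and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

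\begin{abstract}
We consider a centered Gaussian random field (GRF) on a closed manifold of
dimension $n$ whose covariance operator is pseudodifferential of order
$-2r<-n$. We determine the work needed to estimate this operator from
multiresolution samples, in the operator norm from $H^t$ to $H^{-t'}$, for all
real $t,t'$ with $\sigma=2r+t+t'>0$. Put $s=r+\min\{t,t'\}$. Accuracy $\eps$ is
reached with work $\cO(\eps^{-2})$ if $s>n$, with work
$\cO(\eps^{-2}|\log\eps|^2)$ if $s=n$, and with work
$\cO(\eps^{-2-\delta}+\eps^{-n/\sigma})$, for any $\delta>0$, if $s<n$. All
three bounds are optimal. In particular, $\eps^{-\delta}$ cannot be replaced by
any subpolynomial factor. This improves the multilevel Monte Carlo theorem of
Harbrecht, Herrmann, Kirchner and Schwab by a power of $\eps$ for $n/2<s<n$,
and extends it to all Sobolev operator norms in which the covariance operator is
compact. We also determine the necessary numbers of scalar observations and of
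realizations. In particular, order $\log p\,\log\log p$ scalar observations are
necessary and sufficient to estimate a $p\times p$ section of the covariance
operator to a fixed small relative accuracy. Stationarity is not assumed.
\end{abstract}

\keywords{Covariance estimation, multilevel Monte Carlo methods,
pseudodifferential operators, wavelets, minimax lower bounds.}
\subjclass[2020]{Primary: 62M40, 65C05; secondary: 62C20, 65T60, 65Y20.}

\maketitle

\section{Introduction}

\subsection{Background and problem formulation}

Simulation and spatial prediction of a Gaussian random field (GRF) require its
covariance operator, which often has to be estimated from independent
realizations. Finely resolved realizations are expensive. One therefore has to
decide how many to acquire, and at which resolutions.

We study this question for the model of Harbrecht, Herrmann, Kirchner and
Schwab~\cite{HHKS}. The GRF $\cZ$ is indexed by a closed manifold $\cM$ of
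dimension $n$ and solves $\cA\cZ=\mathcal W$. Here $\mathcal W$ is white noise,
and the unknown \emph{coloring operator} $\cA\in OPS^{r}_{1,0}(\cM)$, $r>n/2$,
is self-adjoint and coercive. Nonstationary Whittle--Mat\'ern fields are
examples. Errors in the covariance operator $\cC=\cA^{-2}$ are measured in the
norm
\[
\|\cB\|_{t,t'}:=\sup\bigl\{|\langle\cB u,v\rangle| :
\|u\|_{H^t(\cM)}\le1,\ \|v\|_{H^{t'}(\cM)}\le1\bigr\}.
\]
The results depend on $t,t'\in\bbR$ through the two numbers
\begin{equation}\label{eq:ssigma}
s:=r+\min\{t,t'\},\qquad \sigma:=2r+t+t'.
\end{equation}
The operator $\cC\colon H^t(\cM)\to H^{-t'}(\cM)$ is bounded exactly when
$\sigma\ge0$, and compact exactly when $\sigma>0$.

In \cite{HHKS}, wavelet compression \cite{BCR,DHS} is combined with the
multilevel Monte Carlo (MLMC) method \cite{Giles}, and a realization at
resolution $2^{-\ell}$ is charged $2^{n\ell}$. Suppose that $t,t'$ do not exceed
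the order of the wavelets. With its parameters optimized,
\cite[Thm.~4.3]{HHKS} gives root mean square accuracy $\eps$ with%
\footnote{Numbering refers to the arXiv version of March 2021. We display the
exponent that results from the sample numbers in Appendix~D there. The printed
statement has a sign misprint in its third case.}
\begin{equation}\label{eq:old}
\work=\cO(\eps^{-2})\quad\text{if }s>n,\qquad
\work=\cO\bigl(\eps^{-2-2(n-s)/\sigma-\delta}\bigr)\quad\text{if }\tfrac n2<s\le n,
\end{equation}
for any $\delta>0$. The proof uses the Sobolev regularity of the realizations
and does not reach $s\le n/2$. No lower bounds are given.

Related problems have been studied since. D\"olz~\cite{Doelz} constructs an
$\mathcal H^2$-matrix MLMC estimator for kernels of Gevrey type, with the error
measured in the $L^2$-norm of the kernel. MLMC methods for moments in Banach
spaces are optimized in \cite{KNSV}. When only realizations are counted, the
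error of the sample covariance is described in \cite{KL}, and minimax rates for
banded and sparse covariance operators are found in \cite{ACSW}. Chen and
Sanz-Alonso~\cite{CS1} treat local precision operators, without smoothness
assumptions. They estimate the precision matrix at $p$ points from a
polylogarithmic number of realizations, each observed at all $p$ points. The
same authors study the learning of operators from input--output pairs in Sobolev
operator norms \cite{CS2,CS3}. For Toeplitz covariance matrices, estimators that
read only some entries of each realization are analyzed in \cite{ELMM}. To our
knowledge, the optimal work in the problem of \cite{HHKS} has not been
determined.

\subsection{Contributions}

We determine the optimal work for every $\sigma>0$. For $\delta>0$ let
\begin{equation}\label{eq:rates}
\omega_\delta(\eps):=
\begin{cases}
\eps^{-2}, & s>n,\\
\eps^{-2}|\log\eps|^2, & s=n,\\
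\eps^{-2-\delta}, & s<n,
\end{cases}
\qquad
\rho_\delta(\eps):=
\begin{cases}
\eps^{-2}, & s>n/2,\\
\eps^{-2}|\log\eps|, & s=n/2,\\
\eps^{-2-\delta}, & s<n/2.
\end{cases}
\end{equation}
Theorem~\ref{thm:main} provides a sparse estimator of accuracy $\cO(\eps)$ that
reads $\cO(\omega_\delta(\eps))$ numbers and has
\begin{equation}\label{eq:new}
\work=\cO\bigl(\omega_\delta(\eps)+\eps^{-n/\sigma}\bigr).
\end{equation}
The data may be the wavelet coefficients of \cite{HHKS}, or point values, and
their approximation order does not restrict $t,t'$. Theorem~\ref{thm:lower} is
the converse. For such data, \emph{a work bound $\cO(w(\eps))$ is compatible
with accuracy $\cO(\eps)$ for every coloring operator if and only if
$w(\eps)\gtrsim\omega_\delta(\eps)+\eps^{-n/\sigma}$ as $\eps\to0$, for some
$\delta>0$}.

Since $\sigma\ge2s$, the term $2(n-s)/\sigma$ in \eqref{eq:old} disappears. On
the other hand, the condition $s>n$ for work $\cO(\eps^{-2})$ turns out to be
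necessary. For $\sigma<n/2$ the optimal work is exactly of order
$\eps^{-n/\sigma}$, the cost of a single realization at the required resolution.
As an illustration, take $t=t'=0$ and the order $r=(n+1)/2$ of the exponential
kernel. On a curve the optimal work is of order $\eps^{-2}|\log\eps|^2$. On a
surface, $\eps^{-7/3-\delta}$ improves to $\eps^{-2-\delta}$.

The optimal number of realizations is $\rho_\delta(\eps)$, in the same sense
(Theorems~\ref{thm:rep} and~\ref{thm:lower}). For $s>n/2$ this is the classical
rate of the sample covariance. Our result includes the endpoint $\sigma=0$, and
so gives $(1-\eps)\cC\preceq\hC\preceq(1+\eps)\cC$ on the whole
infinite-dimensional space from $\cO(\eps^{-2-\delta})$ realizations. For a
$p\times p$ section and fixed small $\eps$, such a relative bound requires order
$\log p\,\log\log p$ scalar observations, and this many suffice
(Theorems~\ref{thm:section} and~\ref{thm:section-lower}).

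The upper bounds use a property of the H\"ormander class that tapering ignores.
In translation-invariant wavelet coordinates, the entries along each diagonal of
the covariance matrix are values of a smooth function, with bounds independent
of the level. On fine levels, averaging in space can therefore replace averaging
over realizations.

The ingredients have precedents. Smoothness of symbols is used for compression
and probing in \cite{DY,CD}. Wavelet periodograms of locally stationary time
series are smoothed in \cite{NSK}, and principal symbols are recovered from one
realization in \cite{LPS}. Our lower bounds use Assouad's method \cite{Tsy}, in
the form for adaptive measurements found in \cite{ACD}. Perturbations confined
to a thin strip of the matrix also appear in \cite{CS3}. The factor $\log\log p$
has the same origin as the logarithm in noisy computation \cite{FRPU}.

\subsection{Outline}

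Section~\ref{sec:setting} describes the fields, the data and the cost model.
Section~\ref{sec:compression} contains the matrix estimates and the tapering
rule. The estimators are constructed in Section~\ref{sec:estimation} and proved
optimal in Section~\ref{sec:lower}. Section~\ref{sec:conclusions} discusses the
scope of the results. Two appendices collect standard facts on
pseudodifferential operators, wavelets and Gaussian vectors.

\subsection{Notation}

We write $\|\cdot\|_\tau$ for the norm of a function in $H^\tau$, on $\cM$ or on
$\bbT^n=\bbR^n/\bbZ^n$. For matrices and operators on $L^2$, $\|\cdot\|$ is the
operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. The order of
quadratic forms is denoted by $\preceq$. For a centered random vector $U$ we put
$\|U\|_*:=\|\bbE[UU^\top]\|^{1/2}$. This quantity satisfies the triangle
inequality, does not increase when passing to a subvector, and obeys
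$\|\bbE[UV^\top]\|\le\|U\|_*\|V\|_*$. Throughout, $0<\eps\le1/2$. Constants in
$\lesssim$, $\simeq$ and $\cO(\cdot)$ do not depend on $\eps$, on levels or on
wavelet indices.

\section{Gaussian random fields and their observation}\label{sec:setting}

\subsection{Covariance operators}

Let $\cM$ be a smooth, closed, connected Riemannian manifold of dimension $n$,
and let $r>n/2$. We denote by $\sS$ the Fr\'echet space of real symmetric
operators in $OPS^{-2r}_{1,0}(\cM)$. A positive semidefinite $\cC\in\sS$ defines
a centered Gaussian family $(\cZ(f))_{f\in H^{-r}}$ with
$\bbE[\cZ(f)\cZ(g)]=\langle\cC f,g\rangle$. The set
\[
\sE:=\Bigl\{\cC\in\sS:\ c_{\cC}:=\inf_{\|u\|_{-r}=1}\langle\cC u,u\rangle>0\Bigr\}
\]
is open in $\sS$. It consists of the covariance operators $\cA^{-2}$ considered
in \cite{HHKS}, see \ref{P:powers} in Appendix~\ref{app:PDO}.

\subsection{Multiresolution data}

The available data are numbers $\cZ(\phi_{\ell,k})$. Theorem~\ref{thm:main}
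needs only the following properties of the functionals, which we assume from now
on.

\begin{assumption}\label{ass:data}
For each $\ell\in\bbN_0$ there are $\phi_{\ell,k}\in H^{-r}(\cM)$ and
$\widetilde\phi_{\ell,k}\in L^2(\cM)$, $k\in\Delta_\ell$, with
$\#\Delta_\ell\lesssim2^{n\ell}$, such that:
\begin{enumerate}[label={\normalfont(\Roman*)},leftmargin=0.9cm]
\item\label{ass:I} The operator
$Q_\ell f:=\sum_{k}\langle f,\widetilde\phi_{\ell,k}\rangle\phi_{\ell,k}$
satisfies $\|f-Q_\ell f\|_{-r}\lesssim2^{-r\ell}\|f\|_0$ on $L^2(\cM)$.
\item\label{ass:II} Every ball of radius $2^{-\ell}$ meets the supports of
$\cO(1)$ of the functions $\widetilde\phi_{\ell,k}$.
\end{enumerate}
\end{assumption}

Property~\ref{ass:II} is used only to count observations and arithmetic
operations. We write $V_\ell$ for the span of all $\phi_{\ell',k}$ with
$\ell'\le\ell$.

\begin{example}\label{ex:data}
(a) We speak of \emph{spline data} if, in addition, $V_\ell\subset L^2(\cM)$,
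$\dim V_\ell\simeq2^{n\ell}$,
\begin{equation}\label{eq:inverse}
\|v\|_0\lesssim2^{r\ell}\|v\|_{-r}\qquad\forall v\in V_\ell,
\end{equation}
and, in some chart onto $(0,1)^n$, the elements of $V_\ell$ are piecewise
polynomials of bounded degree on the grid $2^{-\ell}\bbZ^n$. The compactly
supported biorthogonal spline systems of \cite[App.~B]{HHKS} are of this type.
Indeed, \ref{ass:I} and \eqref{eq:inverse} follow from the wavelet norm
equivalences in $H^{-r}$ and $L^2$, which are assumed in \cite[Thm.~4.3]{HHKS}.
Wavelet coefficients are converted to the single-scale coefficients
$\cZ(\phi_{\ell,k})$ in linear time.

(b) We speak of \emph{point data} if the $\phi_{\ell,k}$ are Dirac measures and
distinct points of level at most $\ell$ have distance $\gtrsim2^{-\ell}$. One may
take equispaced Lagrange elements of order at least $r$ on dyadically refined
patches, with the nodal basis as $\widetilde\phi_{\ell,k}$. Then \ref{ass:I} is
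the dual form of the interpolation estimate
$\|g-Q_\ell^*g\|_0\lesssim2^{-r\ell}\|g\|_r$.
\end{example}

\subsection{Estimators and their cost}\label{sec:model}

An \emph{estimator} visits independent realizations $\cZ_1,\dots,\cZ_{\rep}$ in
turn, where $\rep<\infty$. It observes $\cZ_i$ on a closed subspace
$F_i\subset H^{-r}(\cM)$. This subspace may depend measurably on the observations
of $\cZ_1,\dots,\cZ_{i-1}$ and on an independent random seed. The estimator
returns a bounded operator $\hC\colon H^t\to H^{-t'}$, with error
\[
\err(\hC,\cC):=\bigl(\bbE\|\hC-\cC\|_{t,t'}^2\bigr)^{1/2}.
\]
The number of \emph{scalar observations} and the \emph{sampling cost} are the
worst-case values of
\[
\obs:=\sum_i\dim F_i,\qquad
\cost:=\sum_{i:\,F_i\ne\{0\}}2^{n\ell(i)},\qquad
\ell(i):=\inf\{\ell:F_i\subset V_\ell\}.
\]
Thus $\obs\lesssim\cost$, and $\cost$ is the quantity counted in
\cite[Sec.~4.2]{HHKS}. Finally, $\work$ is the sum of $\cost$ and the number of
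arithmetic operations. Drawing a random grid point counts as one operation.
Coefficients that depend only on the bases and the charts are regarded as
tabulated.

\section{Covariance compression in local coordinates}\label{sec:compression}

From now on $t,t'\in\bbR$ are fixed, with $\sigma\ge0$.

\subsection{Reduction to the torus}

Fix a finite smooth partition of unity $\{\chi_a\}$ on $\cM$ with small supports.
For each pair $(a,b)$, the set $\supp\chi_a\cup\supp\chi_b$ lies in an open set
$G$ that is either one small geodesic ball or the union of two disjoint ones. Let
$\gamma$ map $G$ diffeomorphically into $(0,1)^n\subset\bbT^n$, and let
$\zeta\in C_0^\infty(G)$ equal one on both supports. We make the same choices for
$(b,a)$ and suppress the dependence on the pair. With extension by zero, the maps
\[
Tf:=\zeta\cdot(f\circ\gamma),\qquad
S_au:=(\chi_au)\circ\gamma^{-1},\qquad S_bv:=(\chi_bv)\circ\gamma^{-1}
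\]
are bounded between the Sobolev spaces of any given order on $\bbT^n$ and $\cM$.
Since $TS_au=\chi_au$ and $TS_bv=\chi_bv$,
\[
\langle\cC u,v\rangle=\sum_{a,b}\langle\cB S_au,S_bv\rangle,
\qquad \cB:=T^*\cC T\in OPS^{-2r}_{1,0}(\bbT^n).
\]

Let $\{\theta_\lambda\}$ be an orthonormal basis of periodized Daubechies
wavelets, see \ref{P:wavelets}. It is an auxiliary basis and is unrelated to the
data. Each index $\lambda$ has a level $|\lambda|=j\ge0$ and a position
$x_\lambda\in\Gamma_j:=2^{-j}\bbZ^n/\bbZ^n$. For $x\in\Gamma_j$, the translate
$\theta_\lambda(\cdot-x)$ is again a basis function, denoted by
$\theta_{\lambda+x}$. We shall estimate the diagonally scaled matrix
\[
\bR=(R_{\lambda\mu}),\qquad
R_{\lambda\mu}:=2^{r(|\lambda|+|\mu|)}\langle\cB\theta_\lambda,\theta_\mu\rangle .
\]
Given a symmetric estimate $\widehat\bR$ for each unordered pair $\{a,b\}$,
define the symmetric operator $\hC$ by
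\begin{equation}\label{eq:assemble}
\langle\hC u,v\rangle:=\sum_{a,b}\sum_{\lambda,\mu}2^{-r(|\lambda|+|\mu|)}
\widehat R_{\lambda\mu}\langle S_au,\theta_\lambda\rangle
\langle S_bv,\theta_\mu\rangle .
\end{equation}
Put $\bD^\tau:=\operatorname{diag}(2^{\tau|\lambda|})$ and
$\|\bE\|_{t,t'}:=\|\bD^{-r-t}\bE\bD^{-r-t'}\|$. The wavelet norm equivalences give
\begin{equation}\label{eq:reduction}
\|\hC-\cC\|_{t,t'}\lesssim\sum_{a,b}\|\widehat\bR-\bR\|_{t,t'}.
\end{equation}
It therefore suffices to treat one pair $(a,b)$. The data enter through the
vectors
\[
\bz_j^\ell:=\bigl(2^{rj}\cZ(Q_\ell T\theta_\lambda)\bigr)_{|\lambda|=j},
\qquad \ell\in\bbN_0\cup\{\infty\},\quad Q_\infty:=I .
\]
The block of $\bR$ with levels $(j,j')$ is
$\bR(j,j')=\bbE[\bz_j^\infty(\bz_{j'}^\infty)^\top]$. By
Assumption~\ref{ass:data}\ref{ass:II}, for $j\le\min\{j',\ell\}$,
\begin{equation}\label{eq:entrycost}
\text{one entry of $\bz_{j'}^\ell$ takes $\cO(2^{n(\ell-j)})$ observations and
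operations.}
\end{equation}

\subsection{Matrix estimates}

The \emph{level of a pair} $(\lambda,\mu)$ is
$j(\lambda,\mu):=\min\{|\lambda|,|\mu|\}$. Its \emph{separation} is
\[
d(\lambda,\mu):=\max\bigl\{2^{||\lambda|-|\mu||},\
2^{j(\lambda,\mu)}\operatorname{dist}(x_\lambda,x_\mu)\bigr\}\ge1 .
\]
Fix $\lambda$ and $K\ge1$. Indices $\mu$ with $d(\lambda,\mu)\le K$ occur only on
the levels $|\lambda|\pm i$ with $2^i\le K$, and each such level contains
$\cO((2^iK)^n)$ of them. Hence
\begin{equation}\label{eq:count}
\#\{\mu:d(\lambda,\mu)\le K\}\lesssim K^{2n}.
\end{equation}

Part~(i) of the next proposition is the classical decay estimate,
cf.~\cite{BCR,DHS}. Part~(ii) is the additional structure that we use.

\begin{proposition}\label{prop:matrix}
Let $m\in\bbN$. If the wavelets are sufficiently regular, there is a continuous
norm $|\cdot|$ on $\sS$ such that the following hold uniformly for positive
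semidefinite $\cC\in\sS$ with $|\cC|\le1$.
\begin{enumerate}[label={\normalfont(\roman*)},leftmargin=0.9cm]
\item $|R_{\lambda\mu}|\lesssim d(\lambda,\mu)^{-m}$.
\item For $j=|\lambda|\le|\mu|$, the map
$\Gamma_j\ni x\mapsto R_{\lambda+x,\mu+x}$ is the restriction of a function $F$
with $\|F\|_{C^m(\bbT^n)}\lesssim1$.
\item $\|\bz_j^\infty\|_*\lesssim1$ and
$\|\bz_j^\ell-\bz_j^\infty\|_*\lesssim2^{r(j-\ell)}$ for all $j,\ell\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the wavelets of \ref{P:wavelets} with $m_0\ge m+r+|t|+|t'|$. Only finitely
many continuous seminorms of $\cC$ enter below. We let $|\cC|$ be their sum,
including $\|\cC\|_{-r,-r}$.

Proof of (i): By symmetry we may assume $j=|\lambda|\le j'=|\mu|$. By
\ref{P:calculus},
\[
|R_{\lambda\mu}|\lesssim2^{r(j+j')}\|\theta_\lambda\|_{m-r}\|\theta_\mu\|_{-m-r}
\simeq2^{-m(j'-j)}.
\]
This suffices if $2^jy$ is bounded, where
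$y:=\operatorname{dist}(x_\lambda,x_\mu)$. If $2^jy$ exceeds a suitable constant,
the two supports lie in small balls at distance at least $y/2$. We expand the
kernel of $\cB$ to order $m_0$ in each variable. The vanishing moments and
\ref{P:kernel} give
\[
|R_{\lambda\mu}|\lesssim2^{-(j+j')(m_0+n/2-r)}y^{-(2m_0+n-2r)}
\le(2^jy)^{-(2m_0+n-2r)}\le(2^jy)^{-m}.
\]

Proof of (ii): For $x\in\bbT^n$ let
$F(x):=2^{r(|\lambda|+|\mu|)}
\langle\cB\theta_\lambda(\cdot-x),\theta_\mu(\cdot-x)\rangle$. Differentiation
with respect to $x_i$ replaces $\cB$ by $[\partial_i,\cB]$. By
\ref{P:commutator}, the iterated commutators are bounded from $H^{-r}$ to $H^r$.
Since $\|\theta_\lambda\|_{-r}\simeq2^{-r|\lambda|}$, the claim follows.

Proof of (iii): Let $f=2^{rj}\sum_{|\lambda|=j}y_\lambda\theta_\lambda$ with
$\sum y_\lambda^2=1$. Then $\|f\|_{-r}\simeq1$ and $\|f\|_0=2^{rj}$. Thus
$\Var\cZ(Tf)\lesssim1$, and Assumption~\ref{ass:data}\ref{ass:I} gives
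$\Var\cZ(Tf-Q_\ell Tf)\lesssim2^{2r(j-\ell)}$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $q:=2n+1+\max\{0,-s\}$. Every matrix $\bE$ satisfies
\begin{align}
\|\bE\|_{t,t'}&\lesssim\sup_{\lambda,\mu}\,
2^{-\sigma j(\lambda,\mu)}d(\lambda,\mu)^q|E_{\lambda\mu}|,\label{eq:schur}\\
\|\bE\|_{t,t'}^2&\le\sum_{j,j'\ge0}2^{-2s(j+j')}\|\bE(j,j')\|^2.\label{eq:blocks}
\end{align}
\end{lemma}

\begin{proof}
The weight $2^{-(r+t)|\lambda|-(r+t')|\mu|}$ is at most
$2^{-\sigma j(\lambda,\mu)}d(\lambda,\mu)^{\max\{0,-s\}}$. By \eqref{eq:count},
$\sup_\lambda\sum_\mu d(\lambda,\mu)^{-2n-1}<\infty$. Schur's test gives
\eqref{eq:schur}. The weight is also at most $2^{-s(|\lambda|+|\mu|)}$, and
\eqref{eq:blocks} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Matrix compression}

\begin{definition}\label{def:taper}
For $\eta>0$ put $\eps_j:=2^{\sigma j}\eps$ and $K_j:=\eps_j^{-\eta}$. A level
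$j$ is \emph{active} if $\eps_j\le1$. A pair $(\lambda,\mu)$ of level $j$ is
\emph{retained} if $d(\lambda,\mu)\le K_j$.
\end{definition}

Retained pairs exist only on active levels. For $\sigma=0$ all levels are active.

\begin{proposition}\label{prop:taper}
In the setting of Proposition~\ref{prop:matrix}, let $m\ge q+1/\eta$. Every pair
of level $j$ that is not retained satisfies
$2^{-\sigma j}d(\lambda,\mu)^q|R_{\lambda\mu}|\lesssim\eps$. If
$0<2\eta\sigma<1$, there are $\cO(\eps^{-n/\sigma})$ retained pairs.
\end{proposition}

\begin{proof}
If $d(\lambda,\mu)>K_j$, then
$d(\lambda,\mu)^{q-m}\le d(\lambda,\mu)^{-1/\eta}<\eps_j$. This proves the first
claim. By \eqref{eq:count}, the number of retained pairs is bounded by a multiple
of
\[
\sum_{j\text{ active}}2^{nj}K_j^{2n}
=\eps^{-2n\eta}\sum_{2^j\le\eps^{-1/\sigma}}2^{nj(1-2\eta\sigma)}
\lesssim\eps^{-n/\sigma}.\qedhere
\]
\end{proof}

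\section{Multilevel Monte Carlo covariance estimation}\label{sec:estimation}

\subsection{Choice of parameters}

Let $\delta>0$. As $r>n/2$, we can fix $\kappa\in(n/r,2)$ with
$\kappa\sigma\ne n$. Put
\[
c_0:=8(n+|s|+1),\qquad c_1:=2q+2r+6n+1,
\]
\[
\eta_0:=\frac1{c_0}\min\Bigl\{\delta,\ \frac{\kappa r}n-1,\ 2-\kappa,\
\frac1{1+\sigma}\Bigr\}.
\]
Let $\eta:=\eta_0\min\{1,\sigma\}/c_1$ if $\sigma>0$, and $\eta:=\eta_0/c_1$ if
$\sigma=0$. We use the wavelets and the norm $|\cdot|$ of
Proposition~\ref{prop:matrix} for $m:=\lceil q+1/\eta\rceil$. None of these
choices depends on $\eps$ or $\cC$. With
$L:=\lceil\eta_0\log_2(1/\eps)\rceil$ we have
\begin{gather}
2^{c_0L}\lesssim\min\bigl\{\eps^{-\delta},\ \eps^{1-\kappa r/n},\
\eps^{\kappa-2}\bigr\},\label{eq:L}\\
K_j\le2^L,\qquad K_j^{c_1}\le\eps^{-\delta},\qquad
K_j^{c_1}\le2^{\sigma L}\ \text{ if }\sigma>0.\label{eq:K}
\end{gather}
In Propositions~\ref{prop:fine} and~\ref{prop:coarse}, $\cC\in\sS$ is positive
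semidefinite with $|\cC|\le1$. Each Monte Carlo average of length $M$ uses the
first $M$ members of one sequence $\cZ_1,\cZ_2,\dots$ of realizations.
Independence between different averages is not needed.

\subsection{Fine scales: averaging along diagonals}

For an estimate of the retained entries of level $j$, define
\[
\xi_j:=2^{-\sigma j}K_j^q\max\bigl\{|\widehat R_{\lambda\mu}-R_{\lambda\mu}|:
(\lambda,\mu)\text{ retained, of level }j\bigr\}.
\]

\begin{proposition}\label{prop:fine}
Let $j$ be active, let $\beta\ge1$, and put $W_j:=\beta K_j^{c_1}\eps_j^{-2}$.
There is a symmetric estimate of the retained entries of level $j$ such that
$\xi_j\lesssim\eps+\xi_j'$, where $\xi_j'\ge0$ and
$\bbE[(\xi_j')^2]\lesssim\eps^2/\beta$, and such that
\[
\obs\lesssim W_j,\qquad \cost\lesssim W_j+2^{nj}\eps_j^{-\kappa},\qquad
\rep\le1+2^{-nj}W_j .
\]
It takes $\cO(W_j)$ operations, plus $\cO(1)$ for each entry that is written out.
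\end{proposition}

\begin{proof}
Write $K=K_j$. Call a retained pair with $j=|\lambda|\le|\mu|$ and $x_\lambda=0$
a \emph{stencil}. By \eqref{eq:count} there are $\cO(K^{2n})$ stencils. Up to
transposition, each retained entry of level $j$ is a value
$F(x)=R_{\lambda+x,\mu+x}$ with $x\in\Gamma_j$ and $(\lambda,\mu)$ a stencil. We
estimate $F$ for each stencil. An entry that receives two estimates is assigned
their mean.

\emph{Step 1: a projection.} Divide $[0,1)^n$ into half-open dyadic cubes of side
$2^{-\min\{j,\lceil\log_2K\rceil\}}$. Let $\mathbb X$ be the space of functions
on $\Gamma_j$ that agree on each cube with a polynomial of degree less than $m$.
Let $\Pi$ be the orthogonal projection onto $\mathbb X$ with respect to
$(f,g)_j:=2^{-nj}\sum_{x\in\Gamma_j}f(x)g(x)$. Choose an orthonormal basis
$\mathcal G$ of $\mathbb X$ whose elements are each supported in one cube. Then
$\#\mathcal G\lesssim K^n$.

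On a uniform grid in a cube, the maximum modulus of a polynomial of degree less
than $m$ is at most a constant times its root mean square. The constant is
independent of the grid: for fine grids this follows from the convergence of
Riemann sums on a finite-dimensional space, and only finitely many other grids
remain. Hence $\Pi$ is uniformly bounded in the maximum norm, and
\begin{equation}\label{eq:proj}
\|f\|_\infty^2\lesssim K^n(f,f)_j\quad\forall f\in\mathbb X,\qquad
\|F-\Pi F\|_\infty\lesssim K^{-m}.
\end{equation}
The second bound follows from Proposition~\ref{prop:matrix}(ii) and Taylor's
theorem if $\lceil\log_2K\rceil\le j$. Otherwise $\Pi$ is the identity.

\emph{Step 2: the estimator.} For $\ell\ge j$ and $x\in\Gamma_j$, let $U_\ell(x)$
be the entry of $\bz_j^\ell$ with index $\lambda+x$, and let $U'_\ell(x)$ be the
entry of $\bz_{|\mu|}^\ell$ with index $\mu+x$. Put $U_{j-1}=U'_{j-1}:=0$ and,
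with pointwise products,
\begin{equation}\label{eq:Y}
Y_\ell:=U_\ell U'_\ell-U_{\ell-1}U'_{\ell-1}
=(U_\ell-U_{\ell-1})U'_\ell+U_{\ell-1}(U'_\ell-U'_{\ell-1}).
\end{equation}
Set $N:=\beta K^{2q+2r+4n}\eps_j^{-2}$ and
$\ell_j:=j+\lceil(\kappa/n)\log_2(1/\eps_j)\rceil$. For $j\le\ell\le\ell_j$ let
\[
M_\ell:=\lceil2^{-n\ell}N\rceil,\qquad
P_\ell:=\lceil2^{-n(\ell-j)}N/M_\ell\rceil .
\]
Draw independent uniform points $x_{\ell ik}\in\Gamma_j$, independently of the
data. With $Y_\ell^{(i)}$ computed from $\cZ_i$, define
\[
\widehat F:=\sum_{g\in\mathcal G}\widehat c_g\,g,\qquad
\widehat c_g:=\sum_{\ell=j}^{\ell_j}\frac1{M_\ell P_\ell}
\sum_{i=1}^{M_\ell}\sum_{k=1}^{P_\ell}g(x_{\ell ik})\,Y^{(i)}_\ell(x_{\ell ik}).
\]

\emph{Step 3: bias.} The expectations telescope, so that
$\bbE\widehat F=\Pi\,\bbE[U_{\ell_j}U'_{\ell_j}]$, whereas
$F=\bbE[U_\infty U'_\infty]$. Since $2^{|\mu|-j}\le K$,
Proposition~\ref{prop:matrix}(iii) and \eqref{eq:proj} yield
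\[
\|\bbE\widehat F-F\|_\infty\lesssim K^r2^{-r(\ell_j-j)}+K^{-m}
\le K^r\eps_j^{\kappa r/n}+K^{-m}\le2K^{-q}\eps_j .
\]
In the last step we used $\eta(q+r)\le\kappa r/n-1$ and $m\ge q+1/\eta$. The bias
thus contributes $\cO(\eps)$ to $\xi_j$.

\emph{Step 4: variance.} By Proposition~\ref{prop:matrix}(iii), each of the two
products $UV$ on the right of \eqref{eq:Y} satisfies
$\|U\|_*\|V\|_*\lesssim a_\ell:=K^r2^{-r(\ell-j)}$.
Lemma~\ref{lem:gauss}(i) gives
\[
\bbE[Y_\ell(x)^2]\lesssim a_\ell^2,\qquad
\Var\,(g,Y_\ell)_j\lesssim2^{-nj}a_\ell^2 .
\]
Conditionally on $\cZ_i$, the average over $k$ in the definition of
$\widehat c_g$ has mean $(g,Y^{(i)}_\ell)_j$ and variance at most
$P_\ell^{-1}(g^2,(Y^{(i)}_\ell)^2)_j$. The $\ell$th summand of $\widehat c_g$
therefore has variance
\[
\lesssim a_\ell^2\Bigl(\frac1{M_\ell2^{nj}}+\frac1{M_\ell P_\ell}\Bigr)
\le\frac{2K^{2r}}N\,2^{-(2r-n)(\ell-j)} .
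\]
As $2r>n$, the standard deviations are summable over $\ell$, and
$\Var\widehat c_g\lesssim K^{2r}/N$. By \eqref{eq:proj},
$\bbE\|\widehat F-\bbE\widehat F\|_\infty^2\lesssim K^{2r+2n}/N$. Let $\xi_j'$ be
the maximum of $2^{-\sigma j}K^q\|\widehat F-\bbE\widehat F\|_\infty$ over all
stencils. Then
\[
\bbE[(\xi_j')^2]\lesssim2^{-2\sigma j}K^{2q+2r+4n}/N=\eps^2/\beta .
\]

\emph{Step 5: cost.} We have $M_\ell P_\ell\le2\cdot2^{-n(\ell-j)}N+1$ and
$2^{n(\ell_j-j)}\lesssim\eps_j^{-\kappa}\le N$. By \eqref{eq:entrycost}, each
stencil and each $\ell$ thus take $\cO(N)$ observations and operations. Here we
use that each point lies in the supports of $\cO(1)$ elements of $\mathcal G$.
There are $\ell_j-j+1\lesssim K$ values of $\ell$, so the total is
$\cO(K^{2n+1}N)=\cO(W_j)$. All stencils use the same realizations. Hence
\[
\cost\le\sum_{\ell=j}^{\ell_j}M_\ell2^{n\ell}
\le\sum_{\ell=j}^{\ell_j}(N+2^{n\ell})\lesssim W_j+2^{nj}\eps_j^{-\kappa},
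\]
and $\rep=M_j\le1+2^{-nj}W_j$.
\end{proof}

\subsection{Coarse scales}

We call $(R_{\lambda\mu})_{|\lambda|,|\mu|\le2L}$ the \emph{coarse section} of
$\bR$. It is estimated without tapering.

\begin{proposition}\label{prop:coarse}
The coarse section has a symmetric estimate with root mean square error
$\cO(\eps)$ in the norm $\|\cdot\|_{t,t'}$ and
$\work\lesssim\omega_\delta(\eps)$. The sample covariance of the vectors
$\bz_j^\infty$, $j\le2L$, reaches the same accuracy with
$\rep\lesssim\rho_\delta(\eps)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to estimate the blocks with $0\le j'\le j\le2L$, and all
sums over $j,j'$ below refer to this range. Diagonal blocks are symmetrized at
the end. Put
\[
b_{jj'}:=2^{j(n-s)+j'(n/2-s)},\qquad \Sigma:=\sum_{j,j'}b_{jj'},\qquad
N_{jj'}:=\eps^{-2}\,\Sigma\,b_{jj'}\,2^{-n(j+j')},
\]
and $\ell_*:=2L+\lceil(\kappa/n)\log_2(1/\eps)\rceil$. For a given block let
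$Y_j:=\bz_j^j(\bz_{j'}^j)^\top$ and
\[
Y_\ell:=\bz_j^\ell(\bz_{j'}^\ell)^\top-\bz_j^{\ell-1}(\bz_{j'}^{\ell-1})^\top,
\qquad j<\ell\le\ell_*.
\]
We estimate $\bR(j,j')$ by the sum over $\ell$ of the averages of $Y_\ell$ over
\[
M_\ell:=\bigl\lceil2^{-(r+n/2)(\ell-j)}N_{jj'}\bigr\rceil+2^{nj}
\]
realizations.

By Proposition~\ref{prop:matrix}(iii), the bias has norm
$\lesssim2^{-r(\ell_*-j)}\le\eps^{\kappa r/n}$. Split $Y_\ell$ as in
\eqref{eq:Y} and apply Lemma~\ref{lem:gauss}(ii). The root mean square norm of
the stochastic error is then
\[
\lesssim\sum_{\ell=j}^{\ell_*}2^{-r(\ell-j)}\bigl(2^{nj}/M_\ell\bigr)^{1/2}
\lesssim\bigl(2^{nj}/N_{jj'}\bigr)^{1/2},
\]
because $r>n/2$. Note that
$2^{-2s(j+j')}2^{nj}/N_{jj'}=\eps^2b_{jj'}/\Sigma$. By \eqref{eq:blocks} and
\eqref{eq:L}, the total mean square error is
$\lesssim\eps^2+2^{c_0L}\eps^{2\kappa r/n}\lesssim\eps^2$.

By \eqref{eq:entrycost}, one sample of $Y_\ell$ takes work
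$\cO(2^{n\ell}+2^{n(j+j')})=\cO(2^{n(\ell+j')})$. Since $r+n/2>n$,
\[
\work\lesssim\sum_{j,j'}\bigl(N_{jj'}2^{n(j+j')}+2^{n(\ell_*+j+j')}\bigr)
\lesssim\eps^{-2}\Sigma^2+2^{6nL}\eps^{-\kappa}.
\]
The last term is $\cO(\eps^{-2})$ by \eqref{eq:L}. Moreover, $\Sigma\lesssim1$ if
$s>n$, $\Sigma\lesssim L$ if $s=n$, and
$\Sigma^2\lesssim2^{c_0L}\lesssim\eps^{-\delta}$ in every case. This proves the
first claim.

By \eqref{eq:blocks} and Lemma~\ref{lem:gauss}(ii), the sample covariance from
$M\ge2^{2nL}$ realizations has mean square error
$\lesssim M^{-1}\sum_{j,j'}2^{nj-2s(j+j')}$. The sum is $\cO(1)$ if $s>n/2$, it
is $\cO(L)$ if $s=n/2$, and it is $\cO(2^{c_0L})$ in every case. As
$2^{2nL}\lesssim\eps^{-2}$, the second claim follows.
\end{proof}

\subsection{Work and accuracy}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:data} hold, let $t,t'\in\bbR$ with $\sigma>0$, and let
$\delta>0$. There are a continuous norm $|\cdot|$ on $\sS$ and estimators
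$\hC_\eps$, which use only the data $\cZ_i(\phi_{\ell,k})$, such that
\begin{equation}\label{eq:accuracy}
\err(\hC_\eps,\cC)\lesssim|\cC|\,\eps
\qquad\text{for all positive semidefinite }\cC\in\sS,
\end{equation}
and
\[
\obs\lesssim\omega_\delta(\eps),\qquad
\work\lesssim\omega_\delta(\eps)+\eps^{-n/\sigma}.
\]
The constants are independent of $\cC$. The estimator has the form
\eqref{eq:assemble}, with $\cO(\eps^{-n/\sigma})$ nonzero matrix entries.
\end{theorem}

\begin{proof}
On the coarse section we use the first estimate of
Proposition~\ref{prop:coarse}. By \eqref{eq:K}, a retained pair outside the
coarse section has level $j>2L-\log_2K_j\ge L$. For these pairs we use
Proposition~\ref{prop:fine} with $\beta=(1+j)^2$. All other entries are set to
zero.

The estimator is quadratic in the data, so we may assume $|\cC|\le1$. The error
on the coarse section is $\cO(\eps)$ in the root mean square. By
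\eqref{eq:schur} and Proposition~\ref{prop:taper}, the rest of the error matrix
has norm
\[
\lesssim\eps+\sup_j\xi_j\lesssim\eps+\Bigl(\sum_j(\xi_j')^2\Bigr)^{1/2},
\qquad\text{where}\quad
\bbE\sum_j(\xi_j')^2\lesssim\sum_j\frac{\eps^2}{(1+j)^2}\lesssim\eps^2 .
\]
With \eqref{eq:reduction} this proves \eqref{eq:accuracy}.

By \eqref{eq:K}, the sum over the active levels $j\ge L$ satisfies
\begin{equation}\label{eq:sumW}
\sum_jW_j\le\eps^{-2}\sum_{j\ge L}(1+j)^22^{\sigma L-2\sigma j}
\le\eps^{-2}\sum_{j\ge0}(1+j)^22^{-\sigma j}\lesssim\eps^{-2}.
\end{equation}
The remaining part of the sampling cost is a geometric sum whose ratio differs
from one:
\[
\sum_{j\text{ active}}2^{nj}\eps_j^{-\kappa}
=\eps^{-\kappa}\sum_{2^j\le\eps^{-1/\sigma}}2^{j(n-\kappa\sigma)}
\lesssim\eps^{-\kappa}+\eps^{-n/\sigma}.
\]
Finally, $2\eta\sigma\le4\eta_0\sigma<1$. So there are $\cO(\eps^{-n/\sigma})$
retained pairs by Proposition~\ref{prop:taper}, and the coarse section has
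$\cO(2^{4nL})=\cO(\eps^{-n/\sigma})$ entries. Adding the work of
Proposition~\ref{prop:coarse} completes the proof.
\end{proof}

\begin{remark}
The embedding $H^r\subset L^2$ is Hilbert--Schmidt. The choice $(t,t')=(0,-r)$,
for which $\sigma=r>n/2$, therefore estimates the covariance kernel in
$L^2(\cM\times\cM)$ with work $\cO(\eps^{-2-\delta})$. Dirac measures are
uniformly bounded in $H^{-\tau}$ for $\tau>n/2$. The choice $t=t'=-\tau$ with
$n/2<\tau<r$ therefore estimates the kernel uniformly from
$\cO(\eps^{-2-\delta})$ scalar observations.
\end{remark}

\subsection{Realizations and relative accuracy}

If only realizations are counted, the endpoint $\sigma=0$ can be included.

\begin{theorem}\label{thm:rep}
Let $\sigma\ge0$ and $\delta>0$. There are a continuous norm $|\cdot|$ on $\sS$
and estimators, which observe $\rep\lesssim\rho_\delta(\eps)$ complete
realizations, such that \eqref{eq:accuracy} holds.
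\end{theorem}

\begin{proof}
We modify the estimator of Theorem~\ref{thm:main} by using the sample covariance
on the coarse section. The proof of \eqref{eq:accuracy} did not use $\sigma>0$
and allows infinitely many active levels. The fine scales need at most
$1+\sup_j2^{-nj}W_j$ realizations. For $\sigma>0$ this is $\cO(\eps^{-2})$ by
\eqref{eq:sumW}. For $\sigma=0$ it is $\cO(\eps^{-2-\delta})$ by \eqref{eq:K},
and in this case $s\le0$, so that $\rho_\delta(\eps)=\eps^{-2-\delta}$.
\end{proof}

For $\cC\in\sE$, the bound $\|\hC-\cC\|_{-r,-r}\le c_{\cC}\eps$ implies
$(1-\eps)\cC\preceq\hC\preceq(1+\eps)\cC$. On a finite section, a few scalar
observations are enough for this. Consider spline data. Let
$p=\dim V_J\simeq2^{nJ}$, and let $\bC_p$ and $\widehat\bC_p$ be the Galerkin
matrices of $\cC$ and $\hC$ in any basis of $V_J$. We ask that
\begin{equation}\label{eq:relative}
\bbP\bigl((1-\eps)\bC_p\preceq\widehat\bC_p\preceq(1+\eps)\bC_p\bigr)\ge\tfrac34 .
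\end{equation}
On this event $\widehat\bC_p$ is positive definite, and
$(1+\eps)^{-1}\bC_p^{-1}\preceq\widehat\bC_p^{-1}\preceq(1-\eps)^{-1}\bC_p^{-1}$.

\begin{theorem}\label{thm:section}
Consider spline data and let $\delta>0$. There is a continuous norm $|\cdot|$ on
$\sS$ with the following property. For $A\ge1$, $J\ge2$ and $\eps\le1/2$, there
is an estimator that reads
\[
\obs\le C(A,\delta)\,\eps^{-2-\delta}J\log J
\]
of the data $\cZ_i(\phi_{\ell,k})$ and satisfies \eqref{eq:relative} for all
$\cC\in\sE$ with $|\cC|\le Ac_{\cC}$.
\end{theorem}

\begin{proof}
Take $t=t'=-r$ and, by homogeneity, $|\cC|=1$. Put
$J':=J+\lceil\log_2(1/\eps)/(2r)\rceil$. For each $0\le j\le J'$ apply
Proposition~\ref{prop:fine} with $\beta=1$. By Markov's inequality there is a
constant $c$ such that $\xi_j\le c\eps$ with probability at least $3/4$. Repeat
this $k$ times independently, with $k$ odd, and take the entrywise median. The
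median satisfies $\xi_j\le c\eps$ whenever more than half of the repetitions do.
By Hoeffding's inequality this fails with probability at most $e^{-k/8}$. For a
suitable $k\simeq\log J'$, the bound thus holds for all $j\le J'$ and all pairs
$(a,b)$ with probability at least $3/4$. We set all other entries to zero.

On this event write $\widehat\bR-\bR=\bE'+\bE''$, where $\bE'$ contains the pairs
of level at most $J'$. By \eqref{eq:schur} and Proposition~\ref{prop:taper},
$\|\bE'\|_{-r,-r}\lesssim\eps$. Proposition~\ref{prop:matrix}(i) and
\eqref{eq:schur}, now applied with $t=t'=0$, give
$\|\bE''\|_{0,0}\lesssim2^{-2rJ'}$. By \eqref{eq:inverse}, all $u\in V_J$ satisfy
\[
|\langle(\hC-\cC)u,u\rangle|\lesssim\eps\|u\|_{-r}^2+2^{-2rJ'}\|u\|_0^2
\lesssim\eps\|u\|_{-r}^2\le A\eps\langle\cC u,u\rangle .
\]
Moreover,
$\obs\lesssim\eps^{-2-\delta}J'\log J'\lesssim\eps^{-2-2\delta}J\log J$. It
remains to replace $\delta$ by $\delta/2$ and $\eps$ by a small multiple of
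$\eps/A$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first prove minimax bounds in a neighborhood of an arbitrary
$\cC_0=\cA_0^{-2}\in\sE$. Baire's theorem then removes the requirement of
uniformity in $\cC$. Constants in this section may depend on $\cC_0$ and on the
neighborhood. We write $\KL$ for the Kullback--Leibler divergence and $\TV$ for
the total variation distance, and recall Pinsker's inequality $\KL\ge2\TV^2$.

\subsection{An information inequality}

Given an estimator, let $\Pi_i$ be the orthogonal projection of $L^2(\cM)$ onto
$\cA_0^{-1}F_i$.

\begin{lemma}\label{lem:KL}
Let $B,B'$ be symmetric operators on $L^2(\cM)$ of norm at most $1/2$. Let
$\bbP$ and $\bbP'$ be the joint laws of the seed and all observations under the
covariance operators $\cA_0^{-1}(I+B)\cA_0^{-1}$ and
$\cA_0^{-1}(I+B')\cA_0^{-1}$. Then
\[
\KL(\bbP,\bbP')\le2\,\bbE_{\bbP}\sum_i\|\Pi_i(B-B')\Pi_i\|_{\HS}^2 .
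\]
\end{lemma}

\begin{proof}
Condition on the seed and on the observations of $\cZ_1,\dots,\cZ_{i-1}$. Suppose
first that $\dim F_i<\infty$. In suitable coordinates the next observation is a
centered Gaussian vector. Its covariance matrix $S$ or $S'$ is the compression of
$I+B$ or $I+B'$ to the range of $\Pi_i$. The eigenvalues $y_k$ of
$S'^{-1/2}(S-S')S'^{-1/2}$ are at least $-2/3$, and $y-\log(1+y)\le y^2$ for
$y\ge-2/3$. The conditional divergence is therefore
\[
\tfrac12\sum_k\bigl(y_k-\log(1+y_k)\bigr)\le\tfrac12\sum_ky_k^2
\le2\|S-S'\|_{\HS}^2 .
\]
If $\dim F_i=\infty$, we pass to the limit along increasing finite-dimensional
subspaces. The chain rule for $\KL$ concludes the proof.
\end{proof}

For $\vartheta\in\{\pm1\}^D$ we denote by $\vartheta^k$ the vector with the $k$th
sign reversed, and by $\avg$ the average over all $\vartheta$.

\subsection{Smoothing perturbations}

\begin{proposition}\label{prop:assouad}
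Let $\sigma\ge0$ and $m\in\bbN$. Let $\sU$ be the set of $\cC\in\sE$ for which
$\cC-\cC_0$ has a smooth kernel of $C^m$-norm at most $1/m$. There is $\delta>0$
such that, for all small $\eps$, every estimator with
$\sup_{\cC\in\sU}\err(\hC,\cC)\le\eps$ satisfies
$\obs\gtrsim\omega_\delta(\eps)$ and $\rep\gtrsim\rho_\delta(\eps)$.
\end{proposition}

\begin{proof}
By transposition we may assume $t\le t'$, so that $s=r+t$. Let $e_0,e_1,\dots$ be
the eigenfunctions of $\cA_0$ from \ref{P:powers}. Put $w_k:=k^{-s/n}$ and
$D:=\lfloor\eps^{-n/(2(m+n+|s|))}\rfloor$. Let $(\pi_k)_{k=1}^D$ be a probability
vector and $\Lambda$ a constant, both to be chosen. For $\vartheta\in\{\pm1\}^D$
define
\[
a_k:=\Lambda\eps\sqrt{\pi_k}/w_k,\qquad
g_\vartheta:=\sum_{k=1}^D\vartheta_ka_ke_k,\qquad
B_\vartheta:=e_0\otimes g_\vartheta+g_\vartheta\otimes e_0,
\]
and $\cC_\vartheta:=\cA_0^{-1}(I+B_\vartheta)\cA_0^{-1}$. By \eqref{eq:eigen},
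\[
\|g_\vartheta\|_{m+n}\lesssim\Lambda\eps D^{(m+n+|s|)/n}\le\Lambda\eps^{1/2}.
\]
For small $\eps$ we thus have $\|B_\vartheta\|\le1/2$ and, by the Sobolev
embedding, $\cC_\vartheta\in\sU$. Let $\bbP_\vartheta$ be the corresponding law.

We have $\langle\cC_\vartheta\cA_0e_k,\cA_0e_0\rangle=\vartheta_ka_k$. Put
$\widehat g_k:=\langle\hC\cA_0e_k,\cA_0e_0\rangle$, and let
$\widehat\vartheta_k\in\{\pm1\}$ be its sign. By \eqref{eq:eigen},
$\|\sum_ky_k\cA_0e_k\|_t^2\simeq\sum_ky_k^2/w_k^2$. Testing with these functions
and with $\cA_0e_0$ gives
\[
\|\hC-\cC_\vartheta\|_{t,t'}^2
\ge c\sum_kw_k^2(\widehat g_k-\vartheta_ka_k)^2
\ge c\Lambda^2\eps^2\sum_k\pi_k\mathbf 1\{\widehat\vartheta_k\ne\vartheta_k\},
\]
where $c>0$ depends only on $\cC_0,t,t'$. Choose $\Lambda$ with $c\Lambda^2=4$.
Pairing $\vartheta$ with $\vartheta^k$ shows that
\[
2\avg\bbP_\vartheta(\widehat\vartheta_k\ne\vartheta_k)
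\ge1-\avg\TV(\bbP_\vartheta,\bbP_{\vartheta^k}).
\]
The assumed accuracy therefore implies
$\sum_k\pi_k\avg\TV(\bbP_\vartheta,\bbP_{\vartheta^k})\ge1/2$. Moreover,
$\|\Pi_i(B_\vartheta-B_{\vartheta^k})\Pi_i\|_{\HS}\le4a_k\|\Pi_ie_k\|_0$. The
inequalities of Pinsker and Jensen, and Lemma~\ref{lem:KL}, give
\[
\frac12\le\sum_k\pi_k\avg\KL(\bbP_\vartheta,\bbP_{\vartheta^k})
\le32\Lambda^2\eps^2\sum_k\frac{\pi_k^2}{w_k^2}\,I_k,\qquad
I_k:=\avg\bbE_\vartheta\sum_i\|\Pi_ie_k\|_0^2 .
\]
Here $\sum_kI_k\le\obs$ and $I_k\le\rep$. Taking $\pi_k$ proportional to $w_k$
and to $w_k^2$, respectively, we obtain
\[
\obs\gtrsim\eps^{-2}\Bigl(\sum_{k=1}^Dk^{-s/n}\Bigr)^2,\qquad
\rep\gtrsim\eps^{-2}\sum_{k=1}^Dk^{-2s/n}.
\]
As $D$ grows like a fixed positive power of $1/\eps$, both claims follow.
\end{proof}

\subsection{Unresolved scales}

The next bound holds whatever the format of the output. For spline data it does
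not follow from approximation theory alone, because unresolved frequencies affect
the data through aliasing.

\begin{proposition}\label{prop:resolution}
Consider spline data or point data. Let $\sigma>0$, and let $\sU$ be a
neighborhood of $\cC_0$ in $\sE$. For all small $\eps$, every estimator with
$\sup_{\cC\in\sU}\err(\hC,\cC)\le\eps$ satisfies $\cost\gtrsim\eps^{-n/\sigma}$.
\end{proposition}

\begin{proof}
We work in a chart onto $(0,1)^n$, which for spline data is that of
Example~\ref{ex:data}. Let $0\ne\chi\in C_0^\infty((0,1)^n)$. Let $\varphi\ne0$
be smooth, real, even and supported in $(0,c)^n\cup(-c,0)^n$, with $c<1$ small.
We require $\varphi$ to be orthogonal, on each of these two cubes, to all
polynomials up to a sufficiently large fixed degree. For $h=2^{-J}$ define
\[
\langle\cK_hu,v\rangle:=h^{2r}\int\varphi(z)\int(\chi u)(x+hz)\,(\chi v)(x)
\,\mathrm dx\,\mathrm dz .
\]
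The symbols $h^{2r}\widehat\varphi(h\xi)$ are bounded in $S^{-2r}_{1,0}$, since
$h(1+h|\xi|)^{-1}\le(1+|\xi|)^{-1}$. So $\{\cK_h\}$ is bounded in $\sS$. Fix
$a>0$ so small that, for all $h$, the operator $\cC_h:=\cC_0+a\cK_h$ lies in
$\sU$ and $B_h:=a\cA_0\cK_h\cA_0$ has norm at most $1/2$.

Choose $\xi\ne0$ with $\widehat\varphi(\xi)\ne0$ and put
$u_h(x):=\chi(x)\cos(\xi\cdot x/h)$. Then $\|u_h\|_\tau\lesssim h^{-\tau}$ for
every real $\tau$, and
$h^{-2r}\langle\cK_hu_h,u_h\rangle\to\frac12\widehat\varphi(\xi)\int\chi^4$ as
$h\to0$. Hence $\|\cC_h-\cC_0\|_{t,t'}\gtrsim h^\sigma$ for small $h$. For small
$\eps$ we can thus choose $h\simeq\eps^{1/\sigma}$ with
$\|\cC_h-\cC_0\|_{t,t'}\ge8\eps$. By Chebyshev's inequality, the laws of the
observations under $\cC_0$ and $\cC_h$ then satisfy $\TV\ge7/8$.

Next we show that
\begin{equation}\label{eq:invisible}
|\langle\cK_hu,v\rangle|\lesssim h^n\|u\|_{-r}\|v\|_{-r}\qquad\forall u,v\in V_J .
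\end{equation}
The kernel of $\cK_h$ vanishes on the diagonal and where $|x-y|\ge c\sqrt n\,h$.
For point data and small $c$, the left-hand side is therefore zero. For spline
data, replace $\chi$ on each grid cell by its Taylor polynomial of degree $n-1$.
This changes $\langle\cK_hu,v\rangle$ by $\cO(h^{2r+n}\|u\|_0\|v\|_0)$. After the
replacement, the inner integral is the correlation of two piecewise polynomials
on the grid $h\bbZ^n$. On each of $(0,1)^n$ and $(-1,0)^n$ it is a polynomial of
bounded degree in $z$, and so its integral against $\varphi$ vanishes. Now
\eqref{eq:invisible} follows from \eqref{eq:inverse}.

Suppose that $\cost\le h^{-n}$. Then all $F_i$ lie in $V_J$, and
$\obs\lesssim h^{-n}$. By \eqref{eq:invisible},
$\|\Pi_iB_h\Pi_i\|_{\HS}^2\lesssim h^{2n}\dim F_i$. Lemma~\ref{lem:KL} gives
$\KL\lesssim h^n$, which contradicts $\TV\ge7/8$ for small $h$. Thus
$\cost>h^{-n}\simeq\eps^{-n/\sigma}$.
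\end{proof}

\subsection{Optimality}

In the following theorem the constant in the error bound may depend on the
coloring operator in an arbitrary way.

\begin{theorem}\label{thm:lower}
Let $\sigma\ge0$. Let $(\hC_\eps)$ be a family of estimators such that
$\err(\hC_\eps,\cC)=\cO(\eps)$ as $\eps\to0$, for each fixed $\cC\in\sE$. Then
there is $\delta>0$ such that, for all small $\eps$,
\[
\obs\gtrsim\omega_\delta(\eps)\qquad\text{and}\qquad
\rep\gtrsim\rho_\delta(\eps).
\]
If $\sigma>0$ and the estimators use spline data or point data at finite cost,
then also
\[
\work\ge\cost\gtrsim\omega_\delta(\eps)+\eps^{-n/\sigma}.
\]
\end{theorem}

\begin{proof}
For the first two bounds, fix $\cC_*\in\sE$. Let $\sX$ be the set of $\cC\in\sE$
for which $\cC-\cC_*$ has a smooth kernel, with the topology of
$C^\infty(\cM\times\cM)$. For the last bound let $\sX:=\sE$. In both cases $\sX$
is an open subset of an affine Fr\'echet space, hence a Baire space.

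We claim that $\cC\mapsto\err(\hC_\eps,\cC)$ is lower semicontinuous on $\sX$.
Let $\cC_k\to\cC_0$ in $\sX$, and write $\cC_k=\cA_0^{-1}(I+B_k)\cA_0^{-1}$. For
large $k$, Lemma~\ref{lem:KL} bounds the divergence of the laws by
$2\,\rep\,\|B_k\|_{\HS}^2$ in the first case and by $2\,\obs\,\|B_k\|^2$ in the
second. So the laws converge in total variation. Also
$\|\cC_k-\cC_0\|_{t,t'}\to0$. Thus
$\cC\mapsto\bbE\min\{\|\hC_\eps-\cC\|_{t,t'}^2,A\}$ is continuous for every
$A>0$. Taking the supremum over $A$ proves the claim.

The sets
\[
\sX_k:=\{\cC\in\sX:\ \err(\hC_\eps,\cC)\le k\eps\ \text{ for all }\eps\le1/k\},
\qquad k\ge2,
\]
are therefore closed, and they cover $\sX$. By Baire's theorem one of them has an
interior point $\cC_0$. We apply Proposition~\ref{prop:assouad} in the first
case and Proposition~\ref{prop:resolution} in the second, with $k\eps$ in place
of $\eps$. Together with $\obs\lesssim\cost$ this gives all assertions.
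\end{proof}

Finally, the dependence on $J\simeq\log p$ in Theorem~\ref{thm:section} is sharp,
even if arbitrary linear functionals may be observed.

\begin{theorem}\label{thm:section-lower}
Let the spaces $V_J$ come from spline data, and let $\sU\subset\sE$ be open and
nonempty. There are $\eps_0>0$ and $J_0$ such that, for $\eps\le\eps_0$ and
$J\ge J_0$, every estimator that satisfies \eqref{eq:relative} for all
$\cC\in\sU$ has $\obs\gtrsim\eps^{-2}J\log J$.
\end{theorem}

\begin{proof}
Fix $\cC_0\in\sU$. By Weyl's law there are positive eigenvalues $\nu_k$ of
$-\Delta_{\cM}$ with $4\nu_k\le\nu_{k+1}\lesssim\nu_k$. Let $f_k$ be normalized
eigenfunctions, and let $D$ be the largest index with $\nu_D\le2^J$. Then
$D\simeq J$. Choose $\varphi\in C_0^\infty((\frac12,2))$ with
$0\le\varphi\le1=\varphi(1)$, and put
\[
G_k:=\varphi(-\Delta_{\cM}/\nu_k),\qquad
B_\vartheta:=4\eps\sum_{k=1}^D\vartheta_kG_k,\qquad
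\cC_\vartheta:=\cA_0^{-1}(I+B_\vartheta)\cA_0^{-1}.
\]
The $G_k$ have disjoint spectral supports. Hence $\sum_kG_k^2\preceq I$,
$\|B_\vartheta\|\le4\eps$ and $B_\vartheta f_k=4\eps\vartheta_kf_k$. By
\ref{P:functional}, the sums $\sum_k\vartheta_kG_k$ are bounded in
$OPS^0_{1,0}(\cM)$, uniformly in $D$ and $\vartheta$. For a suitable
$\eps_0\le1/8$, all $\cC_\vartheta$ therefore lie in $\sU$.

Put $u_k:=Q_J\cA_0f_k\in V_J$. By Assumption~\ref{ass:data}\ref{ass:I},
$\|\cA_0^{-1}u_k-f_k\|_0\lesssim2^{-rJ}\nu_k^{r/2}\le2^{-rJ/2}$ for $k\le D$.
Consequently
\[
\frac{\langle\cC_\vartheta u_k,u_k\rangle}{\langle\cC_0u_k,u_k\rangle}
=1+4\eps\bigl(\vartheta_k+\cO(2^{-rJ/2})\bigr).
\]
For large $J$ this ratio is at least $1+2\eps$ if $\vartheta_k=1$, and at most
$1-2\eps$ otherwise. Let $\widehat\vartheta_k$ be the sign of
$\langle(\hC-\cC_0)u_k,u_k\rangle$. On the event in \eqref{eq:relative} we have
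$\widehat\vartheta=\vartheta$, so
$\bbP_\vartheta(\widehat\vartheta=\vartheta)\ge3/4$. The data processing
inequality for the event $\{\widehat\vartheta=\vartheta\}$ gives
\[
\KL(\bbP_\vartheta,\bbP_{\vartheta^k})
\ge-\tfrac34\log\bbP_{\vartheta^k}(\widehat\vartheta=\vartheta)-\log2 .
\]
Furthermore,
$\avg\sum_k\bbP_{\vartheta^k}(\widehat\vartheta=\vartheta)
=\avg\sum_k\bbP_{\vartheta}(\widehat\vartheta=\vartheta^k)\le1$. Jensen's
inequality and Lemma~\ref{lem:KL} now yield
\begin{align*}
D\bigl(\tfrac34\log D-\log2\bigr)
&\le\avg\sum_k\KL(\bbP_\vartheta,\bbP_{\vartheta^k})\\
&\le128\,\eps^2\avg\bbE_\vartheta\sum_{i,k}\|G_k\Pi_i\|_{\HS}^2
\le128\,\eps^2\,\obs .\qedhere
\end{align*}
\end{proof}

\begin{remark}[Precision operators]\label{rem:precision}
Let $\sigma>0$. For $\cC,\cC'\in\sE$,
\[
\langle(\cC'^{-1}-\cC^{-1})u,v\rangle
=\langle(\cC-\cC')\cC^{-1}u,\cC'^{-1}v\rangle .
\]
On a small neighborhood $\sU$ of $\cC_0$, the maps
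$\cC\colon H^\tau\to H^{\tau+2r}$, $\tau\in\{t,t'\}$, and their inverses are
uniformly bounded. So
$\|\cC'^{-1}-\cC^{-1}\|_{t+2r,t'+2r}\simeq\|\cC'-\cC\|_{t,t'}$ on $\sU$. The set
$\sU$ is separable in this metric, because it consists of compact operators.
Replacing an estimate by a nearly closest point of a countable dense subset at
most doubles its error, up to an additive $\eps$. On $\sU$, the estimation of
$\cC^{-1}$ in the norm $\|\cdot\|_{t+2r,t'+2r}$ therefore obeys the same upper
and minimax lower bounds for $\obs$, $\rep$ and $\cost$ as the estimation of
$\cC$. This argument does not bound the number of arithmetic operations.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The work needed to estimate a pseudodifferential covariance operator has two
parts. The part $\omega_\delta(\eps)$ is statistical. It is caused by smooth
perturbations of the kernel, and by \eqref{eq:sumW} all fine scales together need
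only $\cO(\eps^{-2})$ observations. The part $\eps^{-n/\sigma}$ pays for
resolving one realization and for writing down the result. Neither part can be
reduced.

The results are asymptotic. The constants and the order of the auxiliary wavelets
grow as $\delta\to0$, and we have not tested the estimator numerically. The order
$r$ is assumed to be known. The lower bounds allow the functionals to depend on
earlier realizations, but not on earlier observations of the same realization.
For the precision operator we have determined the amount of data, but not the
arithmetic work.

\appendix

\section{Pseudodifferential operators and wavelets}\label{app:PDO}

The class $OPS^a_{1,0}(\cM)$ consists of the operators whose kernels are smooth
off the diagonal and whose local symbols satisfy
$|\partial_x^\beta\partial_\xi^\alpha b(x,\xi)|
\le C_{\alpha\beta}(1+|\xi|)^{a-|\alpha|}$. These bounds and the $C^k$-seminorms
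of the kernel off the diagonal define its Fr\'echet topology. We use the
following standard facts, see \cite[Sec.~18.1]{Hor} and
\cite[Chaps.~II,~XII]{Taylor}.

\begin{enumerate}[label={\normalfont(F\arabic*)},leftmargin=1.1cm]
\item\label{P:calculus}
Composition, adjoints and changes of coordinates are continuous operations. The
space $OPS^a_{1,0}$ embeds continuously into the bounded operators
$H^\tau\to H^{\tau-a}$ for every $\tau\in\bbR$.

\item\label{P:kernel}
If $n+a+|\alpha|+|\beta|>0$, the kernel $k$ of $\cB\in OPS^a_{1,0}(\bbT^n)$
satisfies
\[
|\partial_x^\alpha\partial_y^\beta k(x,y)|
\le C\operatorname{dist}(x,y)^{-(n+a+|\alpha|+|\beta|)},\qquad x\ne y,
\]
where $C$ is a continuous seminorm of $\cB$.

\item\label{P:commutator}
The map $\cB\mapsto[\partial_i,\cB]$ is continuous on $OPS^a_{1,0}(\bbT^n)$. It
replaces the symbol $b$ by $\partial_{x_i}b$.

\item\label{P:powers}
If $\cB\in OPS^a_{1,0}(\cM)$ is symmetric and coercive on $H^{a/2}$, then
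$\cB^y\in OPS^{ay}_{1,0}(\cM)$ for all real $y$, see \cite[Prop.~A.2]{HHKS}. For
$\cC_0\in\sE$, the operator $\cA_0=\cC_0^{-1/2}$ thus has an orthonormal basis of
smooth eigenfunctions $e_0,e_1,\dots$. By the min-max principle and Weyl's law,
its eigenvalues are $\simeq(1+k)^{r/n}$. Interpolation between integer powers of
$\cA_0$ gives
\begin{equation}\label{eq:eigen}
\|u\|_\tau^2\simeq\sum_{k\ge0}(1+k)^{2\tau/n}\langle u,e_k\rangle^2,
\qquad\tau\in\bbR .
\end{equation}
In particular, $\cA_0$ is coercive on $H^{r/2}$.

\item\label{P:functional}
If $f\in S^0_{1,0}(\bbR)$, then $f(\sqrt{-\Delta_{\cM}})\in OPS^0_{1,0}(\cM)$,
see \cite[Sec.~XII.1]{Taylor}. By the closed graph theorem this operator depends
continuously on $f$.

\item\label{P:wavelets}
For each $m_0\in\bbN$, periodized tensor products of Daubechies wavelets of
sufficiently high order form an orthonormal basis $\{\theta_\lambda\}$ of
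$L^2(\bbT^n)$ with the following properties \cite[Chap.~3]{Meyer}. Level $j$
consists of the translates by $\Gamma_j$ of at most $2^n$ functions, and the
constant function belongs to level $0$. The support of $\theta_\lambda$ lies
within distance $\cO(2^{-|\lambda|})$ of $x_\lambda$. Before periodization, the
wavelets are orthogonal to polynomials of degree less than $m_0$. Finally,
$\|f\|_\tau^2\simeq\sum_\lambda2^{2\tau|\lambda|}\langle f,\theta_\lambda\rangle^2$
for $|\tau|\le m_0$.
\end{enumerate}

\section{Products of Gaussian vectors}

\begin{lemma}\label{lem:gauss}
Let $U\in\bbR^{k}$ and $V\in\bbR^{k'}$ be centered and jointly Gaussian.
\begin{enumerate}[label={\normalfont(\roman*)},leftmargin=0.9cm]
\item If $k=k'$, then $\bbE[(U_xV_x)^2]\le3\|U\|_*^2\|V\|_*^2$ for each index
$x$, and
\[
\Var\Bigl(\sum_xw_xU_xV_x\Bigr)\le2\|U\|_*^2\|V\|_*^2\sum_xw_x^2
\qquad\forall w\in\bbR^k .
\]
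\item For $M\gtrsim k+k'$ independent copies $(U_i,V_i)$,
\[
\bbE\Bigl\|\frac1M\sum_{i=1}^MU_iV_i^\top-\bbE[UV^\top]\Bigr\|^2
\lesssim\|U\|_*^2\|V\|_*^2\,\frac{k+k'}M .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i): The first bound follows from the Cauchy--Schwarz inequality and the
Gaussian fourth moment. With $W=\operatorname{diag}(w)$, Isserlis' formula shows
that the variance equals
\[
\operatorname{tr}\bigl(W\,\bbE[UU^\top]\,W\,\bbE[VV^\top]\bigr)
+\operatorname{tr}\bigl(W\,\bbE[UV^\top]\,W\,\bbE[UV^\top]\bigr).
\]
Each term is at most $\|W\|_{\HS}^2\|U\|_*^2\|V\|_*^2$.

Proof of (ii): By scaling we may assume $\|U\|_*=\|V\|_*=1$. The vector $(U,V)$
has the law of $AG$, where $\|A\|^2\le2$ and $G$ is standard Gaussian in
$\bbR^{k+k'}$. The matrix in question is a block of
$A(M^{-1}\sum_iG_iG_i^\top-I)A^\top$. By \cite[Thm.~4.6.1]{Ver}, for every
$y\ge0$ the middle factor has norm at most $C\max\{b,b^2\}$, where
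$b=(\sqrt{k+k'}+y)/\sqrt M$, with probability at least $1-2e^{-y^2}$. Integrating
this tail bound gives the claim.
\end{proof}

\end{document}
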